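\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\tp}{\mathtt p}
\newcommand{\ta}{\mathtt a}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Nekhoroshev Theorem for\\
quasiperiodically forced P-Steep systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
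We give a short proof, with the same stability exponents, of the theorem of
Bambusi, Barbieri, Giralt and Langella on the exponential stability of a
P-steep integrable system under a time quasiperiodic perturbation with
Diophantine frequency. We follow a single orbit, and each time its frequency
leaves a resonant plane we choose the next plane among those containing the
previous one. No covering by resonant blocks and no non-overlapping lemma are
then needed. As in the original proof, the only result taken from the
literature is P\"oschel's normal form lemma.
\end{abstract}

\section{Introduction}\label{intro}

In this paper we give a new and shorter proof of the exponentially long
stability of the actions for real-analytic Hamiltonians
\begin{equation}\label{ham}
H(p,q,t)=h_0(p)+\e V(p,q,\nu t)\,,\qquad (p,q)\in\cU\times\T^n\,.
\end{equation}
Here $n,m\ge1$, $\T=\R/2\pi\Z$, the set $\cU\subset\R^n$ is open,
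$\nu\in\R^m$ is Diophantine, and $h_0$ is P-steep
(Definition~\ref{def:steep}).

Autonomous and time periodic perturbations were treated by Nekhoroshev
\cite{Nek}. His exponents were improved by Lochak \cite{Loc} and P\"oschel
\cite{Pos} for quasiconvex $h_0$, and by Guzzo, Chierchia and Benettin
\cite{GCB} for steep $h_0$. For $m\ge2$ the first result is due to Bounemoura
\cite{Bou}, who assumed convexity. The P-steep case was recently settled by
Bambusi, Barbieri, Giralt and Langella \cite{BBGL}, and we know of no other
proof of their theorem.

The proof in \cite{BBGL} follows the scheme of \cite{Nek,GCB}. The action
space is covered by resonant zones, resonant blocks and fast drift blocks, and
one shows that an orbit leaving a fast drift block enters a block of lower
order. For this one must exclude that it enters another zone of the same
order. This is the purpose of two non-overlapping lemmas, one for parallel and
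one for non-parallel resonances. Each is divided into cases according to the
volumes of the two lattices, and each rests on its own small divisors
estimate. Blocks and a non-overlapping lemma also appear in the simplified
proof \cite{BL} for smooth autonomous perturbations of $\|p\|^2/2$.

\medskip

Our observation is that two resonances of the same order never have to be
compared. Let $\omega=\nabla h_0$. The small divisors
$k\cdot\omega+\nu\cdot l$, with $(k,l)$ below a cutoff, form a finite family
of affine functions of $\omega$, and their common zero sets are the resonant
planes. Suppose that at some time all the divisors are large, except possibly
those vanishing on a plane $P$. Then the actions can only drift in the
directions normal to $P$, and by P-Steepness such a drift moves the frequency
off $P$. We stop the orbit early, while the large divisors have lost at most
half of their lower bound. \emph{Only the divisors vanishing on $P$ have then
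to be examined again.} A greedy choice among them gives a new plane
$Q\supsetneq P$, and we repeat. The planes increase, so this can happen at
most $n$ times.

\medskip

Several ingredients are borrowed. The successive loss of resonances and the
use of steepness along a curve are Nekhoroshev's. The weighting of resonances
by a volume, on which the exponents depend, comes from \cite{Pos,GCB}.
Lemma~\ref{lem:dio} is an estimate of Bounemoura \cite[Sect.~2]{Bou}, also
used in \cite{BBGL}, which we read off from one determinant. When applied to
the family of all divisors, Lemma~\ref{lem:sel} is a pointwise form of the
geometric lemmas of \cite{Pos,Bou}. The idea of following one orbit through
nested resonances appears in the work of Niederman \cite{Nie} and of
Bounemoura and Niederman \cite{BN} on autonomous systems. Their method gives
weaker exponents than \cite{GCB} and relies on approximation by periodic
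frequencies, which does not adapt easily to a quasiperiodic forcing (see
\cite[Sect.~1.3]{Bou}). The new step here is
Proposition~\ref{prop:geo}(ii), which produces nested resonances with no loss
in the exponents.

\medskip

Sect.~\ref{set} contains the statement. The geometry, which takes place
entirely in the space of frequencies, is in Sect.~\ref{geometric}. In
Sect.~\ref{analytic} we deduce from P\"oschel's lemma the directions in which
the actions can drift, and in Sect.~\ref{dyn} we conclude the proof.

\section{Setting and main result}\label{set}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_1$ for the $\ell^1$
norm, and $\Pi_M$ for the orthogonal projector onto a linear subspace $M$. For
$\cV\subset\R^d$ we let $\cV_\rho$ be the open Euclidean $\rho$-neighborhood
of $\cV$ in $\mathbb C^d$, and $\cV_\rho^\R:=\cV_\rho\cap\R^d$. The set
$\T^d_\rho$ consists of the complex angles whose components have imaginary
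part smaller than $\rho$ in modulus. The assumptions are those of \cite{BBGL}.

\medskip
\noindent{\bf Hypothesis 1:} for some $\Gamma>0$ and $\tau\ge m-1$,
\begin{equation}\label{dio}
|\nu\cdot l|\ge\Gamma\|l\|^{-\tau}\qquad\forall l\in\Z^m\setminus\{0\}\,.
\end{equation}

\noindent{\bf Hypothesis 2:} for some $\sigma>0$, the functions $h_0$ and $V$
have analytic extensions to $\cU_\sigma$ and to
$\cU_\sigma\times\T_\sigma^{n+m}$ respectively.

\medskip

As in \cite{BBGL}, the constants depend on the size of $V$ and of the Hessian
of $h_0$. It is thus understood that these are bounded on the domains of width
$\sigma/2$, which is automatic if $\cU$ is bounded.

\begin{definition}[\cite{Nek}]\label{def:steep}
The function $h_0$, with gradient $\omega$, is \textbf{P-steep} on $\cV$, with
radius $r>0$, coefficients $D_1,\dots,D_n>0$ and exponents
$\alpha_1,\dots,\alpha_n\ge1$, if
\begin{equation}\label{steep}
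\max_{0<\eta\le\xi}\ \min_{u\in M,\ \|u\|=\eta}
\big\|\Pi_M\big(\omega(p+u)-\omega(p)\big)\big\|>D_s\xi^{\alpha_s}
\end{equation}
for all $p\in\cV$, all $\xi\in(0,r)$ and all linear subspaces $M\subset\R^n$
of dimension $s\in\{1,\dots,n\}$.
\end{definition}

\noindent{\bf Hypothesis 3:} Definition~\ref{def:steep} is satisfied with
$\cV=\cU^\R_{\sigma/2}$.

\begin{theorem}[\cite{BBGL}]\label{main}
Assume Hypotheses 1, 2 and 3. Set $\tp_1:=\alpha_1\cdots\alpha_{n-1}$,
$\tp:=\tp_1\alpha_n$, and
\begin{equation}\label{ab}
B:=(n+1)(\tau+1)\,,\qquad a:=\frac1{2\tp_1B}\,,\qquad
b:=\frac1{2\tp}\Big(1-\frac nB\Big)\,.
\end{equation}
There are $\e_*,C,C_*>0$ such that, for $0\le\e<\e_*$, every solution of the
Hamilton equations of \eqref{ham} starting at $(p_0,q_0)\in\cU\times\T^n$
satisfies
\begin{equation}\label{estimate}
\|p(t)-p_0\|\le C\e^b\qquad\text{for}\qquad
|t|\le\frac1{C\sqrt\e}\exp\Big(\frac{C_*}{\e^a}\Big)\,.
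\end{equation}
\end{theorem}

Each factor in $a$ has a single source in the proof. The number $B$ comes from
the determinant in Lemma~\ref{lem:dio}, the only place where \eqref{dio} is
used. Leaving a resonance of order $s<n$ costs a power $\alpha_s$, and this
gives $\tp_1$. At order $n$ we only need to follow the frequency, so
$\alpha_n$ enters $b$ but not $a$.

The case $\e=0$ is trivial, and we take $\e>0$. We may assume $\Gamma\le1$. We
set $D:=\min\{1,D_1,\dots,D_n\}$ and fix a bound $L\ge1$ for the operator norm
of $\partial^2h_0$ on $\cU_{\sigma/2}$. The Fourier coefficients of $V$ decay
exponentially. Hence, after multiplying $V$ and dividing $\e$ by the same
constant, we can fix $\sigma'>0$ such that
\begin{equation}\label{normV}
\sup_{p\in\cU_{\sigma/2}}\ \sum_{j\in\Z^{n+m}}|V_j(p)|\,e^{\sigma'\|j\|_1}\le1\,.
\end{equation}

\section{Geometric construction}\label{geometric}

In this section $K\ge1$ is an integer. It will be linked to $\e$ in
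Sect.~\ref{dyn}.

\subsection{Resonant planes and their volumes}

Let $\cF$ be the finite family of affine functions on $\R^n$
\begin{equation}\label{F}
f(w)=\frac{k\cdot w+\nu\cdot l}{K}\,,\qquad
(k,l)\in\Z^n\times\Z^m\,,\quad \|k\|_1+\|l\|_1\le K\,.
\end{equation}
All of them are $1$-Lipschitz.

\begin{definition}
A \textbf{resonant plane} of order $s\in\{0,\dots,n\}$ is a set
\[
P=\{f_1=\dots=f_s=0\}\subset\R^n\,,
\]
where $f_1,\dots,f_s\in\cF$ have linearly independent gradients. Its
\textbf{volume} $|P|$ is the minimum, over all such representations of $P$, of
the $s$-dimensional volume of the parallelepiped with edges
$\nabla f_1,\dots,\nabla f_s$. For $s=0$ we mean $P=\R^n$ and $|P|=1$.
\end{definition}

We denote by $M_P$ the $s$-dimensional linear space normal to $P$, and by
$\cF_P$ the set of those $f\in\cF$ which vanish identically on $P$.

\begin{lemma}[Volumes]\label{lem:vol}
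Let $P$ be a resonant plane of order $s$.
\begin{itemize}
\item[(i)] $K^{-n}\le|P|\le1$.
\item[(ii)] Let $f\in\cF$ be nonconstant on $P$, and let $\theta\in(0,1]$ be
the length of the component of $\nabla f$ parallel to $P$. Then
$P':=P\cap\{f=0\}$ is a resonant plane of order $s+1$, and
\[
|P'|\le\theta|P|\,,\qquad \dist(x,P')=|f(x)|/\theta\quad\forall x\in P\,.
\]
\item[(iii)] If $Q\supset P$ is a resonant plane, then $|P|\le|Q|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The edges have length at most $1$, and the Gram determinant of independent
integer vectors is at least $1$.
(ii) Adding $f$ to a minimizing representation of $P$ multiplies the volume of
the parallelepiped by the height $\theta$. The formula for the distance holds
because $\theta$ is the slope of $f|_P$.
(iii) If $Q\ne P$, one of the functions defining $P$ is nonconstant on $Q$.
Thus $P$ is obtained from $Q$ by finitely many cuts as in (ii).
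\end{proof}

\subsection{Small divisors}

Set
\begin{equation}\label{Delta}
\Delta:=\Gamma(n+1)^{-\tau}K^{-B}\,.
\end{equation}

\begin{lemma}[Constant divisors]\label{lem:dio}
If $f\in\cF$ is equal to a constant $c\ne0$ on a resonant plane $P$, then
$|P|\,|c|\ge\Delta$.
\end{lemma}

\begin{proof}
The functions $w\mapsto w_i/K$ belong to $\cF$. Cutting $P$ with some of them
does not increase its volume, so we may assume that $P$ is a point $\{x\}$.
Let $f_1,\dots,f_n$ be a minimizing representation of $P$, put $f_{n+1}:=f$,
and let $(k_i,l_i)$ correspond to $f_i$ in \eqref{F}. Consider the square
matrix $A$ with rows $(k_i,\nu\cdot l_i)\in\R^{n+1}$. Adding to the last column
the combination of the other columns with coefficients $x_1,\dots,x_n$ turns it
into $(0,\dots,0,Kc)^t$. Therefore
\[
|\det A|=K^{n+1}|P|\,|c|\ne0\,.
\]
On the other hand, expansion along the original last column gives
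$\det A=\nu\cdot l$ with $l=\sum_iN_il_i$, where the cofactors $N_i$ are
integers, and $|N_i|\le K^n$ by Hadamard's inequality. So
$l\in\Z^m\setminus\{0\}$ and $\|l\|\le(n+1)K^{n+1}$. By \eqref{dio},
$|\det A|\ge\Gamma(n+1)^{-\tau}K^{-(n+1)\tau}=K^{n+1}\Delta$.
\end{proof}

\begin{lemma}[Selection of a plane]\label{lem:sel}
Let $\cG\subset\cF$, $w\in\R^n$ and $0<\lambda\le2^{-n}\Delta$. There is a
resonant plane $Q$, defined by functions of $\cG$, such that
\[
|Q|\dist(w,Q)<2^n\lambda\qquad\text{and}\qquad
|Q|\,|f(w)|\ge\lambda\quad\forall f\in\cG\setminus\cF_Q\,.
\]
\end{lemma}

\begin{proof}
Consider the resonant planes $Q$ defined by functions of $\cG$ which satisfy
\begin{equation}\label{greedy}
|Q|\dist(w,Q)\le(2^s-1)\lambda\,,\qquad s=\text{order of }Q\,.
\end{equation}
The whole space is one of them. Choose one of maximal order, and let $x$ be
its point closest to $w$. Suppose that $|Q|\,|f(w)|<\lambda$ for some
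$f\in\cG\setminus\cF_Q$. Then
\[
|Q|\,|f(x)|\le|Q|\big(|f(w)|+\|w-x\|\big)<2^s\lambda\le\Delta\,,
\]
so $f$ is nonconstant on $Q$ by Lemma~\ref{lem:dio}. By
Lemma~\ref{lem:vol}(ii), the plane $Q':=Q\cap\{f=0\}$ has order $s+1$ and
\[
|Q'|\dist(w,Q')\le\theta|Q|\Big(\|w-x\|+\frac{|f(x)|}\theta\Big)
\le(2^s-1)\lambda+2^s\lambda=(2^{s+1}-1)\lambda\,.
\]
Hence $Q'$ satisfies \eqref{greedy}, against the maximality of $s$.
\end{proof}

\subsection{Choice of the constants}

Define
\begin{equation}\label{lambda}
\lambda_n:=\frac{\Delta}{2^n}\,,\qquad
\lambda_{n-1}:=\frac{\lambda_n}{2^{n+2}}\,,\qquad
\lambda_{s-1}:=\frac{D}{2^{n+2}}\Big(\frac{\lambda_s}{4L}\Big)^{\alpha_s}
\quad(1\le s<n)\,.
\end{equation}
Since $\lambda_n\le1$, we have $\lambda_{s-1}\le\lambda_s/2$ for all
$s\ge1$. Moreover
\begin{equation}\label{lambda0}
\lambda_0=c_0K^{-\tp_1B}=c_0K^{-1/(2a)}\,,
\end{equation}
with $c_0>0$ independent of $K$. To a resonant plane $P$ of order $s$ we
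attach the numbers
\begin{equation}\label{gd}
\gamma_P:=\frac{\lambda_s}{|P|}\qquad\text{and, if $s\ge1$,}\qquad
\delta_P:=\frac{2^{n+1}\lambda_{s-1}}{|P|}\,.
\end{equation}
Both are at least $\lambda_0$. As $|P|\le1\le\alpha_s$, they satisfy
\begin{equation}\label{delta}
2\delta_P=\gamma_P\quad\text{if }s=n\,,\qquad\quad
2\delta_P\le D\Big(\frac{\gamma_P}{4L}\Big)^{\alpha_s}
\quad\text{if }1\le s<n\,.
\end{equation}

\subsection{Loss of a resonance}

\begin{definition}
A frequency $w\in\R^n$ is \textbf{nonresonant modulo $P$} if
$|f(w)|\ge\gamma_P$ for all $f\in\cF\setminus\cF_P$.
\end{definition}

Note that $w$ is not required to be close to $P$.

\begin{proposition}\label{prop:geo}
\leavevmode
\begin{itemize}
\item[(i)] Every $w\in\R^n$ is nonresonant modulo some resonant plane.
\item[(ii)] Let $w$ be nonresonant modulo a plane $P$ of order $s\ge1$, and
let $w'\in\R^n$ satisfy
\begin{equation}\label{move}
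\|w'-w\|\le\gamma_P/2\,,\qquad\|\Pi_{M_P}(w'-w)\|\ge\delta_P\,.
\end{equation}
Then $w$ or $w'$ is nonresonant modulo a plane $Q\supsetneq P$. In particular
$Q$ has order smaller than $s$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Apply Lemma~\ref{lem:sel} with $\cG=\cF$ and $\lambda=\lambda_n$.

(ii) We have $\dist(w,P)+\dist(w',P)\ge\|\Pi_{M_P}(w'-w)\|\ge\delta_P$. So one
of the two points, say $z$, satisfies
\begin{equation}\label{far}
|P|\dist(z,P)\ge2^n\lambda_{s-1}\,.
\end{equation}
Apply Lemma~\ref{lem:sel} at $z$, with $\cG=\cF_P$ and
$\lambda=\lambda_{s-1}$. The resulting plane $Q$ contains $P$, and it differs
from $P$ by \eqref{far}. Its order is thus at most $s-1$, and
Lemma~\ref{lem:vol}(iii) gives
\[
\gamma_Q\le\frac{\lambda_{s-1}}{|Q|}\le\frac{\lambda_s}{2|P|}
=\frac{\gamma_P}2\,.
\]
Let now $f\in\cF\setminus\cF_Q$. If $f\in\cF_P$, then
$|f(z)|\ge\lambda_{s-1}/|Q|\ge\gamma_Q$ by the choice of $Q$. Otherwise
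$|f(z)|\ge|f(w)|-\|z-w\|\ge\gamma_P/2\ge\gamma_Q$.
\end{proof}

\section{Analytic part}\label{analytic}

For $\cD\subset\R^d$ and a function
$W(I,\vartheta)=\sum_{j\in\Z^d}W_j(I)e^{ij\cdot\vartheta}$, put
\[
\|W\|_{\rho,\sigma'}:=\sup_{I\in\cD_\rho}\sum_{j\in\Z^d}|W_j(I)|\,
e^{\sigma'\|j\|_1}\,.
\]
We use the following classical averaging result, with the same numerical
constants as in \cite{BBGL}.

\begin{lemma}[Normal Form Lemma of \cite{Pos}]\label{lem:pos}
Let $\cD\subset\R^d$, let $\Lambda$ be a sublattice of $\Z^d$, and let
$h(I)+W(I,\vartheta)$ be real-analytic on $\cD_\rho\times\T^d_{\sigma'}$, with
$\|\partial^2h\|\le L$ on $\cD_\rho$ and $\|W\|_{\rho,\sigma'}\le\e$. Assume
that, for some $\ta>0$,
\[
|j\cdot\nabla h(I)|\ge\ta\qquad
\forall I\in\cD\,,\quad\forall j\in\Z^d\setminus\Lambda
\text{ with }\|j\|_1\le K\,,
\]
and that
\begin{equation}\label{small}
\e\le\frac{\ta\rho}{9\cdot2^7K}\,,\qquad
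\rho\le\frac{8\ta}{9LK}\,,\qquad K\sigma'\ge6\,.
\end{equation}
Then there is a real-analytic symplectic embedding
$\Psi:\cD_{\rho/2}\times\T^d_{\sigma'/6}\to\cD_\rho\times\T^d_{\sigma'}$, which
moves the actions by at most $\rho/64$, such that
\[
(h+W)\circ\Psi=h+Z+W_*\,,\qquad Z_j=0\ \ \forall j\notin\Lambda\,,\qquad
\|W_*\|_{\rho/2,\sigma'/6}\le\e\,e^{-K\sigma'/6}\,.
\]
\end{lemma}

We remark that every point of $\cD\times\T^d$ is the image under $\Psi$ of a
real point. Indeed, fix $I_0\in\cD$ and consider the real sets
$X=\{\|I-I_0\|\le\rho/4\}\times\T^d$ and $Y=\{\|I-I_0\|\le\rho/8\}\times\T^d$.
The compact set $\Psi(X)$ meets $Y$, while $\Psi(\partial X)$ does not. Since
$\Psi$ is open and $Y$ is connected, $Y\subset\Psi(X)$.

We apply the lemma with the same parameters for all resonant planes.

\begin{proposition}\label{prop:drift}
Assume $K\sigma'\ge6$ and $24\sqrt\e\le\sigma/4$, and set
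\begin{equation}\label{T}
T:=\frac{\sigma'}{12\sqrt\e}\,e^{K\sigma'/6}\,.
\end{equation}
Let $P$ be a resonant plane. Suppose that, on an interval $[t_0,t_1]$ of
length at most $T$, a solution satisfies $p(t)\in\cU^\R_{\sigma/4}$ and
\begin{equation}\label{nonres}
|f(\omega(p(t)))|\ge48L\sqrt\e\qquad\forall f\in\cF\setminus\cF_P\,.
\end{equation}
Then $\dist\big(p(t)-p(t_0),M_P\big)\le\sqrt\e$ on $[t_0,t_1]$.
\end{proposition}

\begin{proof}
Put $\phi=\nu t$ and lift the solution to a solution of the autonomous system
\[
h_0(p)+\nu\cdot J+\e V(p,q,\phi)\,,
\]
with actions $I=(p,J)\in\R^{n+m}$ and angles $\vartheta=(q,\phi)$. In
Lemma~\ref{lem:pos} take $h=h_0+\nu\cdot J$, $W=\e V$ and
\begin{gather*}
\cD=\{I(t):t_0\le t\le t_1\}\,,\qquad\ta=48LK\sqrt\e\,,\qquad\rho=24\sqrt\e\,,\\
\Lambda=\{(k,l)\in\Z^{n+m}:\ k\cdot x+\nu\cdot l=0\ \ \forall x\in P\}\,.
\end{gather*}
These values satisfy \eqref{small}, and the other assumptions follow from
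\eqref{normV} and \eqref{nonres}. By the remark above, our solution is the
image under $\Psi$ of a real solution $(p',J',q',\phi')$ of $h+Z+W_*$, and
$\|p(t)-p'(t)\|\le\rho/64=\frac38\sqrt\e$.

If $(k,l)\in\Lambda$, then $k\in M_P$. Hence $\partial_{q'}Z\in M_P$, and for
every unit vector $v\perp M_P$
\[
|v\cdot\dot p'|=|v\cdot\partial_{q'}W_*|
\le\frac3{\sigma'}\|W_*\|_{\rho/2,\sigma'/6}\le\frac{\sqrt\e}{4T}\,,
\]
where we used $y\le(3/\sigma')e^{\sigma'y/6}$ for $y\ge0$. It follows that
$|v\cdot(p(t)-p(t_0))|\le(\frac38+\frac14+\frac38)\sqrt\e=\sqrt\e$.
\end{proof}

\section{Dynamical argument}\label{dyn}

Let $K$ be the largest integer for which
\begin{equation}\label{K}
\lambda_0\ge96L\sqrt\e\,,
\end{equation}
and set $R:=(K^n\lambda_n/D)^{1/\alpha_n}$. We write $\simeq$ for equality up
to factors bounded above and below by positive constants independent of $\e$.
By \eqref{lambda0}, \eqref{Delta} and \eqref{ab}, for small $\e$
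\begin{equation}\label{orders}
K\simeq\e^{-a}\,,\qquad R\simeq K^{-(B-n)/\alpha_n}\simeq\e^b\,.
\end{equation}
We choose $\e_*$ so that, for $0<\e<\e_*$,
\[
K\sigma'\ge6\,,\qquad24\sqrt\e\le\sigma/4\,,\qquad
(n+1)R<\min\{1,r,\sigma/4\}\,.
\]
By Lemma~\ref{lem:vol}(i), every resonant plane $P$ then satisfies
\begin{equation}\label{gamma}
96L\sqrt\e\le\gamma_P\le K^n\lambda_n=DR^{\alpha_n}\le R\,.
\end{equation}

The next lemma says that the actions cannot travel a distance $R$ without
losing a resonance.

\begin{lemma}\label{lem:step}
Consider a solution with $p(t)\in\cU^\R_{\sigma/4}$ on an interval $[t_0,t_1]$
of length at most $T$. Assume that $\|p(t_1)-p(t_0)\|\ge R$ and that
$\omega(p(t_0))$ is nonresonant modulo a plane $P$ of order $s$. Then $s\ge1$,
and there is $t'\in[t_0,t_1]$ such that $\|p(t')-p(t_0)\|\le R$ and
$\omega(p(t'))$ is nonresonant modulo a plane of order smaller than $s$.
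\end{lemma}

\begin{proof}
Write $p_*:=p(t_0)$, $w:=\omega(p_*)$ and $M:=M_P$. We show that $s\ge1$, and
we find a time $\bar t$ such that $\|p(\bar t)-p_*\|\le R$ and
$w':=\omega(p(\bar t))$ satisfies \eqref{move}. By
Proposition~\ref{prop:geo}(ii) one can then take $t'=t_0$ or $t'=\bar t$. Note
that $\omega$ is $L$-Lipschitz on the closed ball of center $p_*$ and radius
$R$, since this ball lies in $\cU^\R_{\sigma/2}$.

\smallskip
\noindent{\sc Case $s=n$.} Here $M=\R^n$. By \eqref{steep} with $\xi=R$, there
is a sphere of center $p_*$ and radius $\eta\le R$ on which
$\|\omega(p)-w\|>DR^{\alpha_n}\ge\gamma_P$. The orbit reaches this sphere.
Before it first does so, there is a time $\bar t$ at which
$\|\omega(p(\bar t))-w\|=\gamma_P/2$. Since $\gamma_P/2=\delta_P$, this is
\eqref{move}.

\smallskip
\noindent{\sc Case $s<n$.} Put $\xi:=\gamma_P/(4L)$. By \eqref{gamma} we have
$\sqrt\e\le\xi$ and $2\xi\le R$. Let $t_e\in[t_0,t_1]$ be the first time at
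which $\|p(t_e)-p_*\|=2\xi$. On $[t_0,t_e]$,
\begin{equation}\label{stay}
\|\omega(p(t))-w\|\le2L\xi=\gamma_P/2\,.
\end{equation}
Consequently $|f(\omega(p(t)))|\ge\gamma_P/2\ge48L\sqrt\e$ for all
$f\in\cF\setminus\cF_P$. With $u(t):=\Pi_M(p(t)-p_*)$,
Proposition~\ref{prop:drift} gives
\begin{equation}\label{flat}
\|p(t)-p_*-u(t)\|\le\sqrt\e\qquad\text{on }[t_0,t_e]\,.
\end{equation}
In particular $\|u(t_e)\|\ge2\xi-\sqrt\e\ge\xi$. Thus $s\ge1$, and $\|u(t)\|$
takes on $[t_0,t_e]$ all the values in $[0,\xi]$. Choose $\bar t\in[t_0,t_e]$
so that $\eta=\|u(\bar t)\|$ realizes the maximum in \eqref{steep} at the
point $p_*$. Using \eqref{flat}, then \eqref{delta} and
$L\sqrt\e\le\lambda_0\le\delta_P$, we get
\[
\big\|\Pi_M\big(\omega(p(\bar t))-w\big)\big\|
\ge D\xi^{\alpha_s}-L\sqrt\e\ge2\delta_P-\delta_P=\delta_P\,.
\]
Together with \eqref{stay}, this is \eqref{move}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
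Suppose that $\|p(t)-p_0\|$ reaches the value $(n+1)R$ for the first time at
some $t_1\in(0,T]$. Then $p(t)\in\cU^\R_{\sigma/4}$ on $[0,t_1]$. By
Proposition~\ref{prop:geo}(i), $\omega(p_0)$ is nonresonant modulo a plane of
order at most $n$. Apply Lemma~\ref{lem:step} on $[0,t_1]$, then on
$[t',t_1]$, and so on. After $j\le n$ applications the current point is within
$jR$ of $p_0$, hence at distance at least $R$ from $p(t_1)$, and the lemma
applies once more. The order therefore decreases $n+1$ times, which is
impossible.

It follows that the solution exists on $[0,T]$ and satisfies
$\|p(t)-p_0\|<(n+1)R$ there. The same holds on $[-T,0]$, because
$(p(-t),-q(-t))$ is a solution for the perturbation $V(p,-q,-\phi)$, which
also satisfies \eqref{normV}. In view of \eqref{T} and \eqref{orders}, this is
\eqref{estimate}.
\end{proof}

\end{document}
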